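# Optimal Second- and Third-Order Asymptotics and Exponents for Guessing-Based Decoding with Abandonment

Claude

*Autonomous unpublished manuscript*

**Abstract.** A guessing-based decoder tests input sequences for codebook membership one at a time and gives up after $m$ tests. Tan and Joudeh found the second-order trade-off between $m$ and the code size $M$ for one ranking and one random ensemble. They asked what happens when the code and the ranking are both optimized. Without any restriction on the ranking, one guess suffices. We answer the question for arbitrary codebooks and for all decoders that treat two sequences alike whenever their types agree on each of $k$ segments of the block. For every discrete memoryless channel, we determine the achievable pairs $(\log M,\log m)$ to within $O(k\log n)$. If the capacity-achieving input is unique and the dispersion is positive, the optimal second-order region is an explicit wedge or half-plane, always strictly larger than the known rectangle. We also find the exact third-order terms for every fixed composition of positive dispersion and, under regularity conditions, for unrestricted codebooks. Finally, we obtain the optimal strong converse exponent and a sphere-packing bound.

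## I. Introduction

Let $W:\mathcal X\to\mathcal Y$ be a discrete memoryless channel (DMC), used $n$ times to convey one of $M$ equally likely messages. On receiving $\mathbf y$, a *guessing-based decoder with abandonment* orders the input sequences, examines the first $m$, and returns the first codeword it finds. The prototype is guessing random additive noise decoding (GRAND), due to Duffy, Li and Médard [2]; see also [3]. The aim is to have many messages and few guesses.

Tan and Joudeh [1] studied this trade-off on general DMCs. They draw the codewords at random from a type class that approximates a capacity-achieving input distribution (CAID), and they rank by empirical conditional entropy. Write $\log M\approx nC-s\sqrt n$ and $\log m\approx nH(X|Y)+t\sqrt n$. Their main theorem [1, Thm. 2] says that the ensemble attains error probability $\varepsilon$ exactly on the rectangle
$$\min\{s,t\}\ge z:=\sqrt V\,\mathrm Q^{-1}(\varepsilon),\tag{1}$$
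where $V$ is the dispersion. The converse applies only to that ensemble and that ranking. Finding the limits over all codes and rankings is posed as an open problem in [1, Sec. VII].

Related work addresses different questions. Mariona, Duffy and Médard [4] derive finite-length coding bounds from guesswork. Li and Zhang [5] give a third-order achievability result for ordered reliability bits GRAND without abandonment. Miyamoto, Combes and Yang [6] find random-coding exponents for the error probability and the average number of guesses on additive channels.

The open problem needs some restriction on the ranking, since a decoder that lists the maximum-likelihood codeword first needs only $m=1$. We therefore grade decoders by an integer $k$ that measures how finely they distinguish input sequences. Level $k=1$ contains GRAND and all rankings based on joint types. Larger values of $k$ allow time sharing and the use of parity constraints as in [7]. Level $k=n$ contains every decoder.

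### A. Contributions

1. For every DMC and every $k$, Theorem 1 determines the achievable pairs $(\log M,\log m)$ over all codebooks to within $O(k\log n)$.

2. For a unique CAID and positive dispersion, Theorem 2 gives the optimal second-order region for every $k=o(\sqrt n/\log n)$. The region is
$$s\ge z,\qquad (1-\rho)s+\rho t\ge z,$$
with an explicit $\rho\in[0,1)$. It strictly contains (1).

3. Theorem 3 treats any fixed composition of positive dispersion. It replaces the $o(\sqrt n)$ remainders behind (1) by exact multiples of $\log n$ plus $O(1)$, and its converse holds for each codebook. Theorem 4 reaches the same precision with no composition constraint, for positive channels at regular abandonment rates.

4. Theorem 5 gives the optimal strong converse exponent and a sphere-packing bound, both over all codebooks.

Several tools come from earlier work. Our non-asymptotic bounds adapt the random-coding union bound [8], the information-spectrum converse [9], and the counting argument used in list decoding [10], [11]. Without abandonment, third-order terms for constant composition codes were studied by Moulin [12] and by Scarlett, Martinez and Guillén i Fàbregas [13]. The latter already identify both losses that enter our coefficient $\theta$, and we claim no novelty for that special case. Altuğ and Wagner [14] treat singular channels. The net of output distributions in Lemma 5 follows Tomamichel and Tan [15]. Perturbing the input distribution to enlarge a second-order region is an idea used in [16].

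### B. Notation

Alphabets are finite, every output letter is reachable, and logarithms are natural. The Gaussian tail function is $\mathrm Q$. For an input distribution $P$, let $I(P)=I(P,W)$ and
$$J(P)=H(P)-I(P),\qquad \imath_P(a;b)=\log\frac{W(b|a)}{PW(b)},\qquad V(P)=\sum_aP(a)\operatorname{Var}[\imath_P(a;Y)\mid X=a].$$
Thus $J(P)=H(X|Y)$ and $C=\max_PI(P)$. The function $V$ is continuous on the simplex [8]. The letter $K$ denotes constants that may change from line to line but never depend on $n,k,M,m$.

We use the standard estimates of the method of types [18] and three further facts. First, if $P^*$ is a CAID, the Kuhn–Tucker conditions imply that $P^*W$ has full support and
$$C-I(P)\ge D(PW\|P^*W),\tag{2}$$
with equality if $\operatorname{supp}P\subseteq\operatorname{supp}P^*$. Second, if an $n$-type $P$ has support $\mathcal S$ and its nonzero entries are bounded away from zero, Stirling's formula gives
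$$\log|\mathcal T_P|=nH(P)-\tfrac{|\mathcal S|-1}{2}\log n+O(1).\tag{3}$$
Third, let $Z$ be a sum of independent variables, each within $B$ of its mean, with $\operatorname{Var}Z=\sigma^2>0$. The Berry–Esseen theorem [20] gives
$$\sup_u\Big|\Pr[Z\le u]-\mathrm Q\Big(\frac{\mathbb EZ-u}{\sigma}\Big)\Big|\le\frac B\sigma.\tag{4}$$

## II. Setting and Preliminaries

### A. Decoding Rules and Error Probability

A codebook is a list $\mathbf x(1),\dots,\mathbf x(M)$ in $\mathcal X^n$, with repetitions allowed. A decoder assigns to each $\mathbf y$ a possibly random ordering of $\mathcal X^n$, which may depend on the channel and the codebook. Let $G(\mathbf x|\mathbf y)$ be the position of $\mathbf x$ in this ordering. The decoder finds the first codeword among the first $m$ positions and returns the smallest message with that codeword. If there is none, it declares an error.

**Definition 1.** A decoder is *$k$-impartial* if $\{1,\dots,n\}$ can be partitioned into at most $k$ sets, called *segments*, such that
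$$\alpha(\mathbf x):=\sum_{\mathbf y}W^n(\mathbf y|\mathbf x)\Pr[G(\mathbf x|\mathbf y)\le m]\tag{5}$$
depends on $\mathbf x\in\mathcal X^n$ only through its types on the segments. Let $\varepsilon_k^*(n,M,m)$ be the least average error probability over all codebooks and all $k$-impartial decoders.

Here $\alpha(\mathbf x)$ is the probability that $\mathbf x$ is within the budget when $\mathbf x$ is sent. A ranking by any function of the joint types on the segments, with ties broken uniformly at random, is $k$-impartial. In particular, the ranking of [1] is $1$-impartial. Counting ties as errors, as in [1], can only increase the error probability. On a modulo-sum channel, GRAND with any ordering of the noise sequences is also $1$-impartial, because $\alpha$ is constant.

A *profile* $\mathbf P$ consists of a partition into segments of sizes $n_j$ and an $n_j$-type $P_j$ for each segment. Let $\mathcal T_{\mathbf P}$ be the set of sequences with these types. Put $F(\mathbf P)=\sum_j\frac{n_j}nF(P_j)$ for $F\in\{H,I,J,V\}$. Let $\mu_{\mathbf P}$ be the product distribution with marginal $P_jW$ on segment $j$, and put
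$$\imath_{\mathbf P}(\mathbf x;\mathbf y)=\log\frac{W^n(\mathbf y|\mathbf x)}{\mu_{\mathbf P}(\mathbf y)}.$$
The law of $\imath_{\mathbf P}$ is the same for every transmitted $\mathbf x\in\mathcal T_{\mathbf P}$. It has mean $nI(\mathbf P)$ and variance $nV(\mathbf P)$. We identify a profile with one segment with its type.

### B. Non-Asymptotic Bounds

The parameters $M$ and $m$ enter through the *effective code size*
$$L=\max\{M,\ |\mathcal T_{\mathbf P}|/m\}.$$

**Lemma 1.** Let $\mathbf P$ have at most $k$ segments, and let $q$ be a function of the joint types on the segments. Let $\mathbf X,\bar{\mathbf X}$ be independent and uniform on $\mathcal T_{\mathbf P}$, and let $\mathbf Y$ be the output for input $\mathbf X$. With $\Psi(\mathbf x,\mathbf y)=\Pr[q(\bar{\mathbf X},\mathbf y)\ge q(\mathbf x,\mathbf y)]$,
$$\varepsilon_k^*(n,M,m)\le\mathbb E\min\{1,L\Psi(\mathbf X,\mathbf Y)\}.\tag{6}$$
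The bound is met by a codebook contained in $\mathcal T_{\mathbf P}$.

*Proof.* Draw the codewords independently and uniformly from $\mathcal T_{\mathbf P}$. List $\mathcal T_{\mathbf P}$ by decreasing $q$, then the remaining sequences, and break all ties at random. Condition on $(\mathbf X,\mathbf Y)$. If $L\Psi\le1$, the transmitted word has position at most $|\mathcal T_{\mathbf P}|\Psi\le m$. An error then requires another codeword whose metric is at least as large. This has probability at most $(M-1)\Psi\le L\Psi$. ∎

For the converse, fix a codebook and a $k$-impartial decoder, together with its partition. Let $\pi_{\mathbf P}$ be the fraction of messages whose codewords lie in $\mathcal T_{\mathbf P}$. Let $\sigma_{\mathbf P}$ be their average probability of correct decoding, taken as $0$ if there are none. For $\mathcal B\subseteq\mathcal X^n\times\mathcal Y^n$, define
$$\beta_{\mathbf P}(\mathcal B)=\max_{\mathbf x\in\mathcal T_{\mathbf P}}\sum_{\mathbf y:(\mathbf x,\mathbf y)\notin\mathcal B}W^n(\mathbf y|\mathbf x),\qquad \Omega(\mathcal B)=\sum_{\mathbf y}\max_{\mathbf x}W^n(\mathbf y|\mathbf x)\mathbf 1[(\mathbf x,\mathbf y)\in\mathcal B].$$

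**Lemma 2.** For every profile $\mathbf P$ and every family $\mathcal F$ of profiles on this partition,
$$\sigma_{\mathbf P}\le\beta_{\mathbf P}(\mathcal B)+\frac m{|\mathcal T_{\mathbf P}|}\,\Omega(\mathcal B),\tag{7}$$
$$\sum_{\mathbf P\in\mathcal F}\pi_{\mathbf P}\sigma_{\mathbf P}\le\sum_{\mathbf P\in\mathcal F}\pi_{\mathbf P}\beta_{\mathbf P}(\mathcal B)+\frac1M\,\Omega(\mathcal B).\tag{8}$$

*Proof.* A codeword $\mathbf x$ is decoded correctly with probability at most $\alpha(\mathbf x)$. Since $\alpha$ is constant on $\mathcal T_{\mathbf P}$,
$$\sigma_{\mathbf P}\le\frac1{|\mathcal T_{\mathbf P}|}\sum_{\mathbf x\in\mathcal T_{\mathbf P}}\sum_{\mathbf y}W^n(\mathbf y|\mathbf x)\Pr[G(\mathbf x|\mathbf y)\le m].$$
Pairs outside $\mathcal B$ contribute at most $\beta_{\mathbf P}(\mathcal B)$. For pairs in $\mathcal B$, use $\sum_{\mathbf x}\Pr[G(\mathbf x|\mathbf y)\le m]\le m$. This proves (7).

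The left side of (8) equals $\frac1M\sum_w\sum_{\mathbf y}W^n(\mathbf y|\mathbf x(w))\Pr[\hat w=w\mid\mathbf y]$, where $w$ runs over the messages with profile in $\mathcal F$. Split this sum in the same way and use $\sum_w\Pr[\hat w=w\mid\mathbf y]\le1$. ∎

The next estimate, proved in Appendix A, needs no lower bound on the variance.

**Lemma 3.** For each $\varepsilon\in(0,1)$ there are $K$ and $n_0$ with the following property. Let $Z$ be a sum of $n\ge n_0$ independent variables, each within $B>0$ of its mean. Put $\zeta=\mathbb EZ-\sqrt{\operatorname{Var}Z}\,\mathrm Q^{-1}(\varepsilon)$. Then
$$\Pr[Z\le\zeta-KB]\le\varepsilon-n^{-1/2},\qquad \Pr[Z\le\zeta+KB]\ge\varepsilon+n^{-1/2}.$$

## III. Optimal Rates up to Logarithmic Terms

Fix $\varepsilon\in(0,1)$ and define
$$a_n(\mathbf P)=nI(\mathbf P)-\sqrt{nV(\mathbf P)}\,\mathrm Q^{-1}(\varepsilon),\qquad b_n(\mathbf P)=nJ(\mathbf P)+\sqrt{nV(\mathbf P)}\,\mathrm Q^{-1}(\varepsilon).\tag{9}$$

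**Theorem 1.** For every DMC and every $\varepsilon\in(0,1)$, there are $K$ and $n_0$ such that the following hold for all $n\ge n_0$ and all positive integers $k,M,m$.

(a) If some profile with at most $k$ segments satisfies
$$\log M\le a_n(\mathbf P)-Kk\log n,\qquad \log m\ge b_n(\mathbf P)+Kk\log n,$$
then $\varepsilon_k^*(n,M,m)\le\varepsilon$.

(b) If $\varepsilon_k^*(n,M,m)\le\varepsilon$, then some profile with at most $k$ segments satisfies
$$\log M\le a_n(\mathbf P)+Kk\log n,\qquad \log m\ge b_n(\mathbf P)-Kk\log n.$$

Dividing by $n$ gives the first-order region, which does not depend on $\varepsilon$. For $k=1$, the largest code rate at abandonment rate $r$ is
$$C(r):=\max\{I(P):J(P)\le r\}.$$
For fixed $k\ge2$, it is the upper concave envelope of $C(r)$.

Both parts of the proof use the same estimate. Each summand of $\imath_{\mathbf P}$ lies in $[\log W_{\min},\log n]$, where $W_{\min}$ is the smallest nonzero entry of $W$. Hence Lemma 3 gives a constant $K_0$ such that, for all profiles,
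$$\begin{aligned}\Pr[\imath_{\mathbf P}\le a_n(\mathbf P)-K_0\log n]&\le\varepsilon-n^{-1/2},\\ \Pr[\imath_{\mathbf P}\le a_n(\mathbf P)+K_0\log n]&\ge\varepsilon+n^{-1/2}.\end{aligned}\tag{10}$$

### A. Proof of the Achievability Part of Theorem 1

Take $q=\sum_jn_j\hat I_j$, where $\hat I_j$ is the empirical mutual information on segment $j$. For $k=1$ this is the ranking of [1]. If the joint type on segment $j$ is $P_j\times U_j$, the data-processing inequality gives
$$q-\imath_{\mathbf P}=\sum_jn_j\big[D(U_j\|W|P_j)-D(P_jU_j\|P_jW)\big]\ge0.$$

Given $\mathbf y$, there are at most $(n+1)^{k|\mathcal X||\mathcal Y|}$ choices of joint types on the segments. A choice with metric $q'$ accounts for at most $e^{nH(\mathbf P)-q'}$ sequences of $\mathcal T_{\mathbf P}$. Also, $|\mathcal T_{\mathbf P}|\ge(n+1)^{-k|\mathcal X|}e^{nH(\mathbf P)}$. Therefore
$$\Psi\le(n+1)^{k|\mathcal X|(|\mathcal Y|+1)}e^{-\imath_{\mathbf P}}.\tag{11}$$

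Since $\log|\mathcal T_{\mathbf P}|\le a_n(\mathbf P)+b_n(\mathbf P)$, the hypothesis gives $\log L\le a_n(\mathbf P)-Kk\log n$. For $K$ large enough, (11) then shows that $L\Psi\le n^{-1/2}$ whenever $\imath_{\mathbf P}>a_n(\mathbf P)-K_0\log n$. By (6) and (10), the error probability is at most $\varepsilon$. ∎

### B. Proof of the Converse Part of Theorem 1

The decoder's partition carries at most $N=(n+1)^{k|\mathcal X|}$ profiles. Those with $\pi_{\mathbf P}<1/(nN)$ have total weight less than $1/n$. Hence some profile has $\pi_{\mathbf P}\ge1/(nN)$ and $\sigma_{\mathbf P}\ge1-\varepsilon-1/n$.

For this profile, put $\gamma=a_n(\mathbf P)+K_0\log n$ and
$$\mathcal B=\{(\mathbf x,\mathbf y):\mathbf x\in\mathcal T_{\mathbf P},\ W^n(\mathbf y|\mathbf x)\le e^\gamma\mu_{\mathbf P}(\mathbf y)\}.$$
Then $\Omega(\mathcal B)\le e^\gamma$, and (10) gives $\beta_{\mathbf P}(\mathcal B)\le1-\varepsilon-n^{-1/2}$. Lemma 2 with $\mathcal F=\{\mathbf P\}$ yields
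$$n^{-1/2}-n^{-1}\le e^\gamma\min\Big\{\frac m{|\mathcal T_{\mathbf P}|},\ \frac{nN}M\Big\}.$$
Take logarithms and use $|\mathcal T_{\mathbf P}|\ge e^{nH(\mathbf P)}/N$. ∎

## IV. Optimal Second-Order Rates

In this section, $W$ has a unique CAID $P^*$, with support $\mathcal S$ and $V(P^*)>0$. Put $z=\sqrt{V(P^*)}\,\mathrm Q^{-1}(\varepsilon)$.

**Definition 2.** Given a sequence $(k_n)$, let $\mathcal L_\varepsilon$ be the closure of the set of pairs $(s,t)$ for which there exist $M_n,m_n$ with
$$\log M_n\ge nC-s\sqrt n-o(\sqrt n),\qquad \log m_n\le nJ(P^*)+t\sqrt n+o(\sqrt n),$$
and $\limsup_n\varepsilon^*_{k_n}(n,M_n,m_n)\le\varepsilon$.

A *direction* is a nonzero vector $v$ supported on $\mathcal S$ whose entries sum to zero. If $P^*$ is not uniform on $\mathcal S$, put $\rho_1=0$. Otherwise put
$$\rho_1=\min_v\frac{\sum_b(vW)(b)^2/P^*W(b)}{\sum_{a\in\mathcal S}v(a)^2/P^*(a)},\tag{12}$$
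where the minimum is over directions. In both cases put
$$\rho_2=\inf_{P:\,H(P)<H(P^*)}\frac{C-I(P)}{H(P^*)-H(P)}.\tag{13}$$

**Theorem 2.** Let $\rho=\rho_1$ if $k_n=1$, and let $\rho=\rho_2$ if $2\le k_n=o(\sqrt n/\log n)$. Then, for every $\varepsilon\in(0,1)$,
$$\mathcal L_\varepsilon=\{(s,t):s\ge z,\ (1-\rho)s+\rho t\ge z\}.\tag{14}$$

We have $0\le\rho_2\le\rho_1<1$. Indeed, the ratio in (12) is at most $1$ by Jensen's inequality. Equality for all $v$ would mean that the output determines the input on $\mathcal S$, which forces $V(P^*)=0$. The inequality $\rho_2\le\rho_1$ follows by letting $P\to P^*$ along the directions used in the proof below.

Thus (14) is always strictly larger than the rectangle (1). If $P^*$ is not uniform on its support, there is no constraint on $t$ at all.

For $k_n=1$, the gain is obtained with the ensemble and ranking of [1], by letting the composition approach $P^*$ slowly. The proof of [1, Thm. 2] takes the composition within $O(1/n)$ of $P^*$, and Theorem 3 confirms the rectangle for that choice. Mere convergence to $P^*$, as in [1, Def. 2], does not force the rectangle.

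**Example 1.** For the binary symmetric channel with crossover probability $p\in(0,1/2)$, we have $\rho_1=(1-2p)^2$. Also $\rho_2=C/\log2$, because $I(P)$ is a convex function of $H(P)$ that vanishes at zero [19]. The channel with rows $(0.8,0.2)$ and $(0.1,0.9)$, used in the examples of [1], has a nonuniform CAID. Its region is the half-plane $s\ge z$.

For a sequence of profiles $\mathbf P_n$, put
$$d_n=\sqrt n\,\big(C-I(\mathbf P_n)\big),\qquad u_n=\sqrt n\,\big(H(P^*)-H(\mathbf P_n)\big).$$
If $V(\mathbf P_n)\to V(P^*)$, the inequalities in Theorem 1 reduce to
$$d_n\le s-z+o(1),\qquad d_n-u_n\le t-z+o(1).\tag{15}$$

### A. Proof of the Achievability Part of Theorem 2

The region (14) consists of the points that dominate $(z+\rho u,\ z-(1-\rho)u)$ for some $u\ge0$. By Theorem 1(a), such a point is achievable if there are profiles with $V(\mathbf P_n)\to V(P^*)$ and $(d_n,u_n)\to(\rho u,u)$. Distributions are rounded to types without enlarging their support.

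*One segment, $P^*$ not uniform.* Choose a direction with $\sum_{a\in\mathcal S}v(a)\log P^*(a)=1$, and take $P_n=P^*+uv/\sqrt n+O(1/n)$. Taylor's theorem gives $u_n\to u$. Equality in (2) gives $d_n=O(n^{-1/2})$.

*One segment, $P^*$ uniform.* Scale a minimizer in (12) so that $\frac12\sum_av(a)^2/P^*(a)=u$. Take $P_n=P^*+n^{-1/4}v+O(1/n)$. Then
$$u_n=\sqrt n\,D(P_n\|P^*)\to u,\qquad d_n=\sqrt n\,D(P_nW\|P^*W)\to\rho_1u.$$

*Two segments.* Choose $P$ with $H(P)<H(P^*)$, and let $\rho'$ be its ratio in (13). Use a type approaching $P$ on $\lfloor u\sqrt n/(H(P^*)-H(P))\rfloor$ coordinates. On the other coordinates, use a type within $O(1/n)$ of $P^*$. Then $(d_n,u_n)\to(\rho'u,u)$. Let $\rho'\to\rho_2$ and take the closure. ∎

### B. Proof of the Converse Part of Theorem 2

Let $(s,t)$ be achievable. Apply Theorem 1(b) with error levels $\varepsilon_\ell\downarrow\varepsilon$, at blocklengths that grow fast enough to make the remainders $o(\sqrt n)$. This gives profiles $\mathbf P_n$ along a subsequence. Since $V$ is bounded, $I(\mathbf P_n)\to C$.

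By uniqueness of $P^*$, the fraction of coordinates whose segment type lies outside any fixed neighborhood of $P^*$ tends to zero. Hence $V(\mathbf P_n)\to V(P^*)$, and (15) holds. As $d_n\ge0$, we get $s\ge z$. A convex combination of the two inequalities in (15) gives
$$(1-\rho)s+\rho t-z\ge d_n-\rho u_n-o(1).$$
It remains to show that $d_n\ge\rho u_n-o(1)$.

For $\rho=\rho_2$, the inequality $C-I(P)\ge\rho_2(H(P^*)-H(P))$ holds for every $P$. Average it over the segments.

For $k_n=1$, we may assume that $\rho_1>0$ and $u_n>0$. Then $P^*$ is uniform on $\mathcal S$. Let $\eta=P_n(\mathcal S^c)\to0$, let $P'$ be $P_n$ conditioned on $\mathcal S$, and put $v=P'-P^*\to0$. For small $\eta$,
$$H(P_n)\ge\eta\log(1/\eta)+(1-\eta)H(P')\ge H(P')+\eta.$$
Consequently
$$0<H(P^*)-H(P_n)\le D(P'\|P^*)-\eta.$$
In particular, $\eta=O(\|v\|^2)$, so $P_nW-P^*W=vW+O(\|v\|^2)$. By (2) and (12),
$$C-I(P_n)\ge\frac12\sum_b\frac{(vW)(b)^2}{P^*W(b)}-O(\|v\|^3)\ge(\rho_1-o(1))\,D(P'\|P^*).$$
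Thus $d_n\ge(\rho_1-o(1))u_n$. Since $d_n$ is bounded, so is $u_n$, and the claim follows. ∎

## V. Optimal Third-Order Rates for a Fixed Composition

Fix any input distribution $P$ with support $\mathcal S$. Form the bipartite graph on $\mathcal S$ and $\operatorname{supp}PW$ that joins $a$ to $b$ when $W(b|a)>0$. Let $c$ be its number of components. Put $\nu=0$ if there are functions $f,g$ with $\log W(b|a)=f(a)+g(b)$ on every edge, and put $\nu=1$ otherwise. Define
$$\theta=\frac{1+\nu-c}2.$$
For example, $\theta=1/2$ if $W$ is entrywise positive and $I(P)>0$. For the binary erasure channel and the Z-channel with both inputs in use, $\theta=0$.

Let $\varepsilon^*(n,M,m;P')$ be the least error probability over codebooks in $\mathcal T_{P'}$ and $1$-impartial decoders.

**Theorem 3.** Suppose that $V(P)>0$. There are a neighborhood of $P$ and a constant $K$ such that, for every $n$-type $P'$ in the neighborhood with support $\mathcal S$, and for all $M,m$,
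$$\left|\varepsilon^*(n,M,m;P')-\mathrm Q\left(\frac{nI(P')+\theta\log n-\log\max\{M,|\mathcal T_{P'}|/m\}}{\sqrt{nV(P')}}\right)\right|\le\frac K{\sqrt n}.\tag{16}$$

Inverting $\mathrm Q$ and using (3), we find that the following conditions are necessary and sufficient for error probability $\varepsilon\in(0,1)$, up to the values of the bounded terms:
$$\begin{aligned}\log M&\le a_n(P')+\theta\log n+O(1),\\ \log m&\ge b_n(P')-\Big(\theta+\frac{|\mathcal S|-1}2\Big)\log n+O(1).\end{aligned}\tag{17}$$
When $P$ is a CAID, unique or not, and $P'=P+O(1/n)$, this is the third-order form of (1).

The proof uses an anti-concentration bound of Kolmogorov–Rogozin type, proved in Appendix B.

**Lemma 4.** Let $Z_1,\dots,Z_n$ be independent random vectors, and let $\delta>0$. Suppose that $v_1,\dots,v_d$ satisfy $\|\sum_jt_jv_j\|_\infty\ge\delta\|t\|_\infty$ for all $t$. Suppose also that there are disjoint index sets $A_1,\dots,A_d$, each of size at least $\delta n$, such that every $Z_i$ with $i\in A_j$ has two atoms of mass at least $\delta$ that differ by $v_j$. Then
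$$\sup_u\Pr\Big[\Big\|\sum_iZ_i-u\Big\|_\infty\le1\Big]\le K(\delta,d)\,n^{-d/2}.$$

Below, $\mu=P'W$, $\mathcal T=\mathcal T_{P'}$ and $\imath=\imath_{P'}$. We may assume that $n$ is large.

### A. Proof of the Achievability Part of Theorem 3

Use Lemma 1 with $q=W^n(\mathbf y|\mathbf x)$. Call $\mathbf y$ *good* if every letter $b$ occurs at least $nPW(b)/2$ times. By Hoeffding's inequality, the output is good except with exponentially small probability. We claim that for good $\mathbf y$, and $\mathbf x\in\mathcal T$ with $W^n(\mathbf y|\mathbf x)>0$,
$$\Psi(\mathbf x,\mathbf y)\le Kn^{-\theta}e^{-\imath(\mathbf x;\mathbf y)}.\tag{18}$$

Let the $\tilde X_i$ be independent with laws $P'(\cdot)W(y_i|\cdot)/\mu(y_i)$. A change of measure gives
$$\Psi(\mathbf x,\mathbf y)=\frac1{P'^n(\mathcal T)}\,\mathbb E\Big[e^{-\imath(\tilde{\mathbf X};\mathbf y)}\,\mathbf 1\big[\tilde{\mathbf X}\in\mathcal T,\ \imath(\tilde{\mathbf X};\mathbf y)\ge\imath(\mathbf x;\mathbf y)\big]\Big].$$

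Put $Z_i=(e_{\tilde X_i},\log W(y_i|\tilde X_i))\in\mathbb R^{\mathcal S}\times\mathbb R$, where $e_a$ is a unit vector. The differences between atoms of the $Z_i$ are the vectors
$$\big(e_a-e_{a'},\ \log W(b|a)-\log W(b|a')\big),\qquad a,a'\text{ adjacent to }b.$$
A vector $(\phi,\kappa)$ is orthogonal to all of these exactly when $\phi(a)+\kappa\log W(b|a)$ depends only on $b$ along edges. The solutions with $\kappa=0$ form a space of dimension $c$. A solution with $\kappa\ne0$ exists exactly when $\nu=0$. The differences therefore span a space of dimension $d=|\mathcal S|-c+\nu$.

Choose $d$ independent differences. Since $\mathbf y$ is good, we can assign them disjoint sets of positions of size proportional to $n$. Lemma 4 gives, for all $u$,
$$\Pr\big[\tilde{\mathbf X}\in\mathcal T,\ \imath(\tilde{\mathbf X};\mathbf y)\in[u,u+1]\big]\le Kn^{-d/2}.$$
Sum over consecutive unit intervals starting at $\imath(\mathbf x;\mathbf y)$; the weights $e^{-u}$ form a geometric series. By (3), $1/P'^n(\mathcal T)\le Kn^{(|\mathcal S|-1)/2}$. Since $(|\mathcal S|-1-d)/2=-\theta$, this proves (18).

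Let $E$ be an independent exponential variable of mean one. For any $\gamma$, we have $\mathbb E\min\{1,e^{\gamma-\imath}\}=\Pr[\imath\le\gamma+E]$. By (6) and (18), the error probability is therefore at most
$$\Pr[\imath\le\log L-\theta\log n+K+E]+O(n^{-1/2}).$$
Apply (4) conditionally on $E$. Since $\mathrm Q$ is Lipschitz, the shift $K+E$ costs $O(n^{-1/2})$ in expectation. ∎

### B. Proof of the Converse Part of Theorem 3

Let $\mathcal B=\{(\mathbf x,\mathbf y):\mathbf x\in\mathcal T,\ 0<W^n(\mathbf y|\mathbf x)\le e^\gamma\mu^n(\mathbf y)\}$. We claim that
$$\Omega(\mathcal B)\le Ke^\gamma n^{(\nu-c)/2}=Ke^\gamma n^{\theta-1/2}.\tag{19}$$
Let $\mathcal D$ be the set of outputs that have as many letters in each component of the graph as a sequence in $\mathcal T$ does. Every output reachable from $\mathcal T$ lies in $\mathcal D$. Let $\bar{\mathbf Y}\sim\mu^n$, and let $\chi(b)\in\mathbb R^c$ be the unit vector that indicates the component of $b$.

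If $\nu=1$, apply Lemma 4 to $\chi(\bar Y_i)$ with $d=c-1$. This gives $\Omega(\mathcal B)\le e^\gamma\mu^n(\mathcal D)\le Ke^\gamma n^{-(c-1)/2}$.

If $\nu=0$, then on $\mathcal B$ the information density depends only on $\mathbf y$:
$$\imath(\mathbf x;\mathbf y)=h(\mathbf y):=n\sum_aP'(a)f(a)+\sum_i\big(g(y_i)-\log\mu(y_i)\big).$$
Since $V(P)>0$, the function $g-\log PW$ takes different values at two outputs in the same component. The corresponding gap for $g-\log\mu$ is bounded away from zero when $P'$ is near $P$. Hence Lemma 4 applies to $(\chi(\bar Y_i),\,g(\bar Y_i)-\log\mu(\bar Y_i))$ with $d=c$. Summing over unit intervals below $\gamma$ gives
$$\Omega(\mathcal B)\le\mathbb E\Big[e^{h(\bar{\mathbf Y})}\mathbf 1[\bar{\mathbf Y}\in\mathcal D,\ h(\bar{\mathbf Y})\le\gamma]\Big]\le Ke^\gamma n^{-c/2}.$$
This proves (19).

Now take $\gamma=\log L-\theta\log n$. By Lemma 2, the probability of correct decoding is at most
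$$\Pr[\imath>\gamma]+\Omega(\mathcal B)/L\le\Pr[\imath>\gamma]+Kn^{-1/2}.$$
An application of (4) completes the proof. ∎

## VI. Optimal Third-Order Rates for Arbitrary Codebooks

In this section all entries of $W$ are positive. Let $M^*(n,m,\varepsilon)$ be the largest $M$ with $\varepsilon_1^*(n,M,m)\le\varepsilon$. Let $\mathcal P_r$ be the set of maximizers in the definition of $C(r)$.

**Definition 3.** The rate $r$ is *regular* if $\mathcal P_r$ is finite and each $P\in\mathcal P_r$ satisfies the following conditions. Derivatives are taken among distributions on $\operatorname{supp}P$.

1. $J(P)=r$ and $\nabla J\ne0$.
2. $\nabla I=\lambda\nabla J$ for some $\lambda=\lambda_P>0$.
3. The Hessian of $I-\lambda J$ is negative definite on the kernel of $\nabla J$.

These are the usual nondegeneracy conditions for a constrained maximum. For binary inputs and $C>0$, every $r\in(0,J(P^*))$ is regular. Indeed, $I$ and $J$ are concave, so the maximizers are endpoints of the interval $\{J>r\}$, which contains $P^*$. At each endpoint the derivatives of $I$ and $J$ are nonzero and have the same sign. Condition 3 is then vacuous.

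**Theorem 4.** Let $W$ be positive, let $r$ be regular, and let $\varepsilon\in(0,1)$. If $\log m=nr+O(\sqrt n)$, then
$$\log M^*(n,m,\varepsilon)=\max_{P\in\mathcal P_r}\Lambda_n(P)+O(1),$$
where
$$\begin{aligned}\Lambda_n(P)={}&nC(r)+\lambda_P(\log m-nr)-(1+\lambda_P)\sqrt{nV(P)}\,\mathrm Q^{-1}(\varepsilon)\\&+\frac{1+\lambda_P|\operatorname{supp}P|}2\log n.\end{aligned}\tag{20}$$

A binding guessing budget thus multiplies the dispersion by $(1+\lambda_P)^2$. It also raises the coefficient of $\log n$ above $1/2$.

We record two facts for the proof. Let $P^\circ\in\mathcal P_r$ have support $\mathcal S$ and multiplier $\lambda$. First, $I(P^\circ)>0$ because $\nabla I\ne0$. For a positive channel, $V(P^\circ)=0$ would force all rows in $\mathcal S$ to equal $P^\circ W$. So $V(P^\circ)>0$ and $\theta=1/2$.

Second, put
$$z^\circ=\sqrt{V(P^\circ)}\,\mathrm Q^{-1}(\varepsilon),\qquad \tau=\log m-nr-\sqrt n\,z^\circ+\frac{|\mathcal S|}2\log n.$$
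Then $\tau=O(\sqrt n)$ and $\Lambda_n(P^\circ)=nC(r)+\lambda\tau-\sqrt n\,z^\circ+\frac12\log n$.

### A. Proof of the Achievability Part of Theorem 4

Choose a zero-sum vector $v$ on $\mathcal S$ with $\nabla J\cdot v=1$. For a constant $A$, take a type $P'=P^\circ+(\tau-A)v/n+O(1/n)$ with support $\mathcal S$. By Taylor's theorem,
$$a_n(P')+\tfrac12\log n=\Lambda_n(P^\circ)-\lambda A+O(1),\qquad b_n(P')-\tfrac{|\mathcal S|}2\log n=\log m-A+O(1).$$
The remainders are bounded independently of $A$ once $n\ge A^2$. For $A$ large enough, the sufficient conditions (17) therefore hold with $\log M=\Lambda_n(P^\circ)-O(1)$. ∎

### B. Proof of the Converse Part of Theorem 4

Passing to a constant composition subcode would lose a multiple of $\log n$. The following lemma, proved in Appendix C, avoids that loss. Distances are in $\ell_1$.

**Lemma 5.** Let $W$ be positive, let $\varepsilon\in(0,1)$, and let $\mathcal P$ be a finite nonempty set of input distributions. There is $K$ such that, for large $n$, if $\varepsilon_1^*(n,M,m)\le\varepsilon$, then some $n$-type $P$ satisfies
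$$\log M\le a_n(P)+\tfrac12\log n+\sqrt n\operatorname{dist}(P,\mathcal P)+K,\tag{21}$$
$$\log m\ge\log|\mathcal T_P|-a_n(P)-\tfrac12\log n-K.\tag{22}$$

Apply the lemma with $\mathcal P=\mathcal P_r$ and $M=M^*$, and call the resulting types $P_n$. By the achievability part, every limit point of $P_n$ has $I\ge C(r)$ and $J\le r$. It thus suffices to treat a subsequence along which $P_n\to P^\circ\in\mathcal P_r$.

Let $j=nP_n(\mathcal S^c)=o(n)$. Obtain a type $P'$ by changing these $j$ letters to a fixed $a_0\in\mathcal S$. Then
$$|\mathcal T_{P_n}|\ge|\mathcal T_{P'}|\binom{nP'(a_0)}j\ge|\mathcal T_{P'}|\,e^{\omega_nj},\qquad \omega_n:=\log\frac{nP'(a_0)}{\max\{j,1\}}\to\infty.$$
Put $v=P'-P^\circ$, $h=J(P')-r$ and $\xi=1+\sqrt n\|v\|$. The functions $I$ and $\sqrt V$ are Lipschitz near $P^\circ$ on the whole simplex. Hence (21), (22) and (3) give
$$\log M\le nI(P')-\sqrt n\,z^\circ+\tfrac12\log n+K(\xi+j),\tag{23}$$
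$$\Delta:=\tau-nh+K\xi\ge(\omega_n-K)j.\tag{24}$$
For large $n$, it follows that $\Delta\ge0$ and $j\le o(1)\Delta$.

By regularity, for a large enough constant $K'$, the function $I-\lambda(J-r)-K'(J-r)^2$ has zero gradient and negative definite Hessian at $P^\circ$. So for some $\kappa>0$,
$$I(P')\le C(r)+\lambda h+K'h^2-\kappa\|v\|^2.$$
Now $nh=\tau+K\xi-\Delta$ and $|h|=O(\|v\|)=o(1)$. Since $\tau=O(\sqrt n)$,
$$nh^2\le|h|\,(|\tau|+K\xi+\Delta)\le O(\xi)+o(1)\Delta.$$
Substituting these bounds into (23) gives
$$\log M\le\Lambda_n(P^\circ)-(\lambda-o(1))\Delta+O(1+\sqrt n\|v\|)-\kappa n\|v\|^2\le\Lambda_n(P^\circ)+O(1).\qquad∎$$

## VII. Strong Converse and Error Exponents

Fix $R,r\ge0$. Let $\varepsilon_n=\varepsilon_1^*(n,\lceil e^{nR}\rceil,\lceil e^{nr}\rceil)$ and $\bar R(P)=\max\{R,H(P)-r\}$. As in [1], define
$$K_{\mathrm r}(R,P)=\min_U\big\{D(U\|W|P)+|R-I(P,U)|^+\big\},\qquad E_{\mathrm{sp}}(R,P)=\min_{U:I(P,U)\le R}D(U\|W|P).$$

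**Theorem 5.** For every DMC and every $\delta>0$,
$$\lim_{n\to\infty}\frac1n\log\frac1{1-\varepsilon_n}=\min_PK_{\mathrm r}(\bar R(P),P),\tag{25}$$
$$\limsup_{n\to\infty}\frac1n\log\frac1{\varepsilon_n}\le\sup_PE_{\mathrm{sp}}(\bar R(P)-\delta,P).\tag{26}$$

The ensemble exponent in [1, Thm. 4] has $\min\{D(U\|W|P):I(P,U)\ge\bar R(P)\}$ in place of $K_{\mathrm r}$. That quantity is never smaller than $K_{\mathrm r}$. It is infinite for $R>\log|\mathcal X|$, whereas (25) is finite. Apart from $\delta$, the expression in (26) equals the ensemble exponent of [1, Thm. 3] at every $P$ whose critical rate is at most $R$.

### A. Proof of the Achievability Part of Theorem 5

As in [17], we give up on most messages if necessary. Fix a joint type $P\times U$, and put $N=|\mathcal T_P|$ and $M'=\min\{M,N\}$. Draw the first $M'$ codewords from $\mathcal T_P$ without replacement. Give any remaining messages the first codeword.

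The decoder first lists the $A$ sequences that have joint type $P\times U$ with $\mathbf y$, and then the others. Each group is in random order. Note that $A\le e^{n(H(P)-I(P,U))}$.

Suppose one of the first $M'$ messages is sent and the joint type is $P\times U$. Put $\ell=\min\{A,m,\lceil N/(2M')\rceil\}$. The transmitted word is among the first $\ell$ guesses with probability $\ell/A$. In that case an earlier guess is a codeword with probability at most $(\ell-1)M'/N\le1/2$. The probability of correct decoding is therefore at least
$$\Pr[\text{joint type }P\times U]\,\frac{M'}M\,\frac\ell{2A}\ \ge\ \frac{e^{-nD(U\|W|P)}}{4(n+1)^{|\mathcal X||\mathcal Y|}}\min\Big\{1,\frac mA,\frac N{MA}\Big\}.$$
Its exponent is at most $D(U\|W|P)+|\bar R(P)-I(P,U)|^+ +o(1)$. Let the joint types approach a minimizer in (25) within its support. ∎

### B. Proof of the Converse Part of Theorem 5

For a type $P$, let $\mathcal B$ consist of the pairs with $\mathbf x\in\mathcal T_P$ and empirical mutual information at most $\bar R(P)$. Type counting gives, up to factors polynomial in $n$,
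$$\beta_P(\mathcal B)\lesssim\max_{U:I(P,U)>\bar R(P)}e^{-nD(U\|W|P)},\qquad \Omega(\mathcal B)\lesssim\max_{U:I(P,U)\le\bar R(P)}e^{n[I(P,U)-D(U\|W|P)]},$$
where $U$ ranges over conditional types. By Lemma 2,
$$\pi_P\sigma_P\le\beta_P(\mathcal B)+\Omega(\mathcal B)/L\lesssim e^{-nK_{\mathrm r}(\bar R(P),P)}.$$
Summing over the types proves (25).

For (26), assume that the right side is finite. Choose a type with $\pi_P\ge(n+1)^{-|\mathcal X|}$, and let $U$ attain $E_{\mathrm{sp}}(\bar R(P)-\delta,P)$. Define an experiment and an event $\mathcal E$ as follows.

- If $\bar R(P)=R$, send a uniform message among those of type $P$. Let $\mathcal E$ be the event of a decoding error.
- Otherwise, send a uniform element $\mathbf X$ of $\mathcal T_P$. Let $\mathcal E=\{G(\mathbf X|\mathbf Y)>m\}$.

In both cases $\varepsilon_n\ge\pi_P\Pr_W[\mathcal E]$. The second case uses impartiality.

Run the same experiment over $U$. Split the sums as in the proof of Lemma 2, with threshold $n(\bar R(P)-\delta/2)$ on the information density of $(P,U)$. The variance of this density is at most $Kn$, uniformly in $(P,U)$. Chebyshev's inequality therefore gives $\Pr_U[\mathcal E]\to1$. Finally, data processing gives
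$$\Pr\nolimits_U[\mathcal E]\log\frac1{\Pr_W[\mathcal E]}\le nD(U\|W|P)+\log2,$$
which proves (26). ∎

## VIII. Conclusion and Future Work

For an impartial decoder, a budget of $m$ guesses in a type class $\mathcal T$ acts like a codebook of size $|\mathcal T|/m$. This correspondence is accurate to third order and gives converses that hold for every codebook. Optimizing the composition then enlarges the second-order rectangle to a wedge or a half-plane.

Several questions remain open. Our third-order results use the likelihood ranking, and we have not determined the third-order cost of a universal ranking. Theorem 4 does not cover channels with zero entries or rates that are not regular. The error exponent at low rates is also undetermined; that question contains the classical reliability function problem.

## Appendix A: Proof of Lemma 3

Put $\eta=\frac12\min\{\varepsilon,1-\varepsilon\}$ and $\sigma^2=\operatorname{Var}Z\le nB^2$. Take $n\ge\eta^{-2}$.

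Suppose $\sigma\ge2B/\eta$, and let $\zeta_\pm=\mathbb EZ-\sigma\mathrm Q^{-1}(\varepsilon\pm2B/\sigma)$. By (4),
$$\Pr[Z\le\zeta_-]\le\varepsilon-B/\sigma,\qquad\Pr[Z\le\zeta_+]\ge\varepsilon+B/\sigma,$$
and $B/\sigma\ge n^{-1/2}$. Since $\mathrm Q^{-1}$ is Lipschitz on $[\varepsilon-\eta,\varepsilon+\eta]$, we have $|\zeta_\pm-\zeta|\le KB$.

Suppose instead that $\sigma<2B/\eta$. Then $|\zeta-\mathbb EZ|\le KB$, and Chebyshev's inequality gives $\Pr[|Z-\mathbb EZ|\ge2B\eta^{-3/2}]\le\eta$. The claim follows because $\eta\le\varepsilon-n^{-1/2}$ and $1-\eta\ge\varepsilon+n^{-1/2}$. ∎

## Appendix B: Proof of Lemma 4

Generate each $Z_i$ with $i\in A_j$ in two steps. With probability $2\delta$, call $i$ *active* and choose between its two designated atoms by a fair coin. Otherwise draw $Z_i$ from the remaining mass. By Hoeffding's inequality, every $A_j$ has at least $\delta^2n$ active indices, except with probability at most $de^{-2\delta^4n}$.

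Condition on the set of active indices and on the values of all other $Z_i$. Then $\sum_iZ_i$ is a constant plus $\sum_jB_jv_j$, where the $B_j$ are independent fair binomial variables. Outside the exceptional event, each $B_j$ has at least $\delta^2n$ trials. Each value of $(B_1,\dots,B_d)$ then has probability at most $(\delta^2n)^{-d/2}$.

Two values that both put the sum within distance one of $u$ differ by at most $2/\delta$ in each coordinate. So there are at most $(4/\delta+1)^d$ such values. ∎

## Appendix C: Proof of Lemma 5

Assign each type $P$ to a nearest $P^\circ\in\mathcal P$, and then to the cell indexed by $(P^\circ,\boldsymbol\ell)$, where $\boldsymbol\ell=\lfloor\sqrt n(P-P^\circ)\rfloor\in\mathbb Z^{\mathcal X}$. Give this cell the weight $e^{-\|\boldsymbol\ell\|_1}/K$, with $K$ large enough that the weights sum to at most one. The weight $w_P$ of the cell containing $P$ satisfies
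$$\log(1/w_P)\le\sqrt n\operatorname{dist}(P,\mathcal P)+K.$$
Choose one type $\tilde P$ in each nonempty cell, and put $\tilde\mu_P=\tilde PW$ for every $P$ in that cell.

For $\mathbf x\in\mathcal T_P$, let $Z_P=\log[W^n(\mathbf Y|\mathbf x)/\tilde\mu_P^n(\mathbf Y)]$. Since $W$ is positive, the summands of $Z_P$ are bounded and $\log(PW/\tilde\mu_P)=O(n^{-1/2})$. Hence $Z_P$ has mean $nI(P)+nD(PW\|\tilde\mu_P)=nI(P)+O(1)$ and standard deviation $\sqrt{nV(P)}+O(1)$. By Lemma 3, the thresholds $\gamma_P=a_n(P)+K$ satisfy
$$\Pr[Z_P>\gamma_P]\le1-\varepsilon-n^{-1/2}$$
for all types $P$. Let $\mathcal B_P=\{(\mathbf x,\mathbf y):\mathbf x\in\mathcal T_P,\ W^n(\mathbf y|\mathbf x)\le e^{\gamma_P}\tilde\mu_P^n(\mathbf y)\}$.

Suppose that every type satisfies at least one of
$$\text{(I)}\quad me^{\gamma_P}\le\frac{|\mathcal T_P|}{3\sqrt n},\qquad\qquad\text{(II)}\quad e^{\gamma_P}\le\frac{Mw_P}{3\sqrt n}.$$
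If $P$ satisfies (I), then (7) with $\mathcal B_P$ gives $\sigma_P\le1-\varepsilon-n^{-1/2}+1/(3\sqrt n)$.

Let $\mathcal F$ consist of the remaining types, and put $\mathcal B=\bigcup_{P\in\mathcal F}\mathcal B_P$. The product $w_P\tilde\mu_P^n$ depends only on the cell of $P$. So (II) gives
$$\Omega(\mathcal B)\le\frac M{3\sqrt n}\sum_{\mathbf y}\max_Pw_P\tilde\mu_P^n(\mathbf y)\le\frac M{3\sqrt n}.$$
Apply (8) to $\mathcal F$ and add the contribution of the types that satisfy (I). The probability of correct decoding is then at most $1-\varepsilon-n^{-1/2}+2/(3\sqrt n)<1-\varepsilon$, a contradiction.

Hence some type violates both (I) and (II). That type satisfies (21) and (22). ∎
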